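\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\error}{\mathrm{error}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\PT}{\mathsf{ParityThresh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\title{Synergy in differential privacy from first principles:\\
Short proofs of the hybrid-model separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beimel, Korolova, Nissim, Sheffet, and Stemmer proved that a small trusted curator and a population of local randomizers can together learn, without interaction, a concept class that neither can learn alone. We give a short proof of this separation, including both lower bounds, from the exponential mechanism and three textbook inequalities. The curator sends one parity and one number, and the referee turns the number into a threshold. The resulting learner is proper and uses fewer samples. Our lower bound for the local model counts agents rather than messages: learning $c$-bit parities under pure differential privacy takes $\Omega(2^c)$ agents, however many rounds are allowed. The same tools also give brief proofs of the two theorems of Beimel et al.\ on the necessity of interaction.
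\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS06} can be enforced by a trusted curator who sees the raw data, or locally, by each individual before her data leaves her hands. A curator is more accurate, but few people may be willing to trust it. The \emph{hybrid model} of Avent et al.~\cite{blender} uses both: $m$ individuals give their records to a curator, $n\gg m$ others act as local agents, and an untrusted referee combines what they send.

Beimel et al.~\cite{BKNSS} showed that this combination can solve tasks that are out of reach for each of its parts. Their central learning example is the class of functions
\[
(x,y)\mapsto \ip{k,x}\oplus\1_{\{y\ge t\}} .
\]
Local agents cannot learn the parity $k$, a small curator cannot learn the threshold $t$, and each part masks the other. Nevertheless, the class has a non-interactive hybrid learner. This separation~\cite[Theorem~3.4]{BKNSS} is our main subject.

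The original proof, the only one we know of, imports four results about privacy: a parity learner~\cite{KLNRS11}, the analysis of a heavy-hitters protocol~\cite{BNST17}, a lower bound for thresholds~\cite{BNS13,FX14}, and a lower bound for parities obtained by simulating local protocols with statistical queries~\cite{KLNRS11}. Its curator sorts the sample, cuts it into blocks, and learns a parity in each block. The analysis then matches points to blocks, with separate treatment of ties, of points near block boundaries, and of the block containing the threshold.

\subsection{This work: Direct proofs of the separations}

We prove the separation in Section~\ref{sec:main} without any of these four results. We use only the exponential mechanism and the inequalities of Hoeffding, Pinsker, and Vapnik--Chervonenkis.

\paragraph{One parity and one number.}
Let $F(t)=\Pr[y<t]$. Two concepts with the same parity and with thresholds $t,t'$ disagree with probability exactly $|F(t)-F(t')|$. Hence the curator can describe a threshold by the single number $p\approx F(t)$, and one call to the exponential mechanism selects a good pair $(k,p)$. The referee finds a threshold matching $p$ from the agents' estimate of $F$. There are no blocks, and ties play no role.

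The idea of having the agents estimate $F$ is from~\cite{BKNSS}, and the use of the exponential mechanism for learning is from~\cite{KLNRS11}. The agents run the standard prefix-tree randomizer~\cite{BNST17,CKS19}, whose analysis here is one application of Hoeffding's inequality.

\paragraph{The lower bound for the curator.}
A good hypothesis predicts each bit of a random threshold from the preceding bits, whereas a private algorithm reveals at most $\eps m$ nats about its $m$ records. Both ingredients are known. The first is the augmented-index argument of~\cite{MNSW98,FX14}, and the second appears in~\cite{MMPRTV10}. Combining them directly avoids the passage through representation dimension and communication protocols.

\paragraph{The lower bound for the agents.}
The likelihood ratio between parity labels and random labels is a product with one factor per agent, and each factor is one plus a Fourier coefficient. Taking logarithms and applying Bessel's inequality shows that $\Omega(2^c)$ agents are needed for any number of rounds. For pure privacy, this answers a question raised by Joseph, Mao, and Roth~\cite{JMR19} and in~\cite[Section~2.4]{BKNSS}. We are not aware of an earlier answer. The closest earlier arguments use the product form of transcripts for interactive estimation and testing~\cite{BGMNW16,DR19,JMNR19}. The use of orthogonality follows the statistical-query bound for parities~\cite{BFJKMR94} and Ullman's non-interactive bound~\cite{Ullman18}.

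\paragraph{Tasks that require interaction.}
Sections~\ref{sec:one} and~\ref{sec:secret} are not needed for the main theorem. They show that the same tools yield the other two separation theorems of~\cite{BKNSS} (Theorems~4.6 and~5.6 there). We keep the original ideas of exploiting a share that the curator misses and of having an agent answer for both values of a label. In each case, a chain of protocol transformations is replaced by one application of Claim~\ref{cl:guess}.

\subsection{Discussion and future work}

Like the theorems of~\cite{BKNSS}, our statements concern samples and rounds. Our learner, as written, searches over all parities and thresholds, while the original one is assembled from polynomial-time components. Both of our lower bounds use pure privacy, and we make no claim about $(\eps,\delta)$-privacy.

\section{Preliminaries}

\subsection{The hybrid model}

In the \emph{$(m,n)$-hybrid model}, a curator holds $m$ records and each of $n$ agents holds one record. They exchange messages only with a referee, who has no input and produces the output. The \emph{curator model} is the case $n=0$, and the \emph{local model} is the case $m=0$. A protocol is \emph{non-interactive} if the curator and the agents each send one message and receive none.

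A protocol is \emph{$\eps$-differentially private} (or $\eps$-private) if the following holds for every party and every strategy of the others: replacing one record of that party changes the probability of any event in the others' view by a factor of at most $e^\eps$. As usual, messages are finite strings and protocols halt with probability one.\footnote{For continuous messages, read the probabilities of transcripts as densities.} A shared random string is treated as a message from the referee.

A \emph{transcript} $\tau$ lists all messages and the output. Let $p_i(\tau,z)$ be the probability that party $i$, holding input $z$, sends its messages in $\tau$ when it is fed the messages that $\tau$ addresses to it. Let $p_0(\tau)$ be the corresponding probability for the referee. The parties toss independent coins, so
\begin{equation}\label{eq:product}
\Pr[\tau\mid z_1,z_2,\dots]=p_0(\tau)\prod_{i\ge1}p_i(\tau,z_i).
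\end{equation}
Privacy against a referee who replays its messages in $\tau$ says that replacing one record changes $p_i(\tau,\cdot)$ by a factor of at most $e^\eps$. In particular, replacing $g$ records changes the probability of any transcript by a factor of at most $e^{\eps g}$. This is \emph{group privacy}.

\subsection{Parity and threshold functions}

We identify $\bit^b$ with $\{0,\dots,2^b-1\}$, most significant bit first, and write $\ip{k,x}$ for the inner product modulo $2$. The class $\PT_{b,c}$ consists of the functions
\[
f^{k,t}(x,y)=\ip{k,x}\oplus\1_{\{y\ge t\}},\qquad k,x\in\bit^c,\quad t,y\in\bit^b .
\]

\subsection{Preliminaries from learning theory and private learning}

A protocol is an \emph{$(\alpha,\beta)$-PAC learner} for a class if the following holds for every $f$ in the class and every distribution $\DDD$. When the records are i.i.d.\ points from $\DDD$ labeled by $f$, with probability at least $1-\beta$ the output is a Boolean function $h$ satisfying $\Pr_\DDD[h\ne f]\le\alpha$. The learner is \emph{proper} if $h$ always belongs to the class. Our lower bounds allow improper learners.

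Divergence and mutual information are measured in nats.

\begin{fact}[Hoeffding, Pinsker, Vapnik--Chervonenkis]\label{fact:ineq}\leavevmode
\begin{enumerate}
\item The average of $n$ i.i.d.\ variables in $[-B,B]$ differs from its mean by more than $\gamma$ with probability at most $2e^{-n\gamma^2/(2B^2)}$.
\item For distributions $P,Q$ and any event $G$, we have $\KL(Q\|P)\ge2(P(G)-Q(G))^2$.
\item Suppose a finite family of events induces at most $K$ subsets on any $2m$ points. Then, except with probability $4Ke^{-\gamma^2m/8}$, the frequency of every one of them in $m$ i.i.d.\ draws is within $\gamma$ of its probability~\cite{VC71}.
\end{enumerate}
\end{fact}

\begin{fact}[Exponential mechanism~\cite{MT07}]\label{fact:em}
Let $L$ be a data-dependent loss on a finite set $O$, each of whose values changes by at most $\Delta$ when one record is replaced. Choosing $o\in O$ with probability proportional to $e^{-\eps L(o)/(2\Delta)}$ is $\eps$-private, and $\Pr[L(o)>\min L+\gamma]\le|O|e^{-\eps\gamma/(2\Delta)}$.
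\end{fact}

\paragraph{A local randomizer.}
Let $\eps\le1$ and $\eta=\eps/3$. For $v\in\bit^a$, let $R(v)=(u,\xi)$, where $u\in\bit^a$ is uniform and $\xi\in\{\pm1\}$ has conditional mean $\eta(-1)^{\ip{u,v}}$. Every message has probability $2^{-a-1}(1\pm\eta)$, and $\frac{1+\eta}{1-\eta}\le1+3\eta\le e^\eps$, so $R$ is $\eps$-private. For any $w\in\bit^a$, the recipient can compute $\delta_w=\xi(-1)^{\ip{u,w}}/\eta$. Averaging over $u$ gives
\begin{equation}\label{eq:decode}
\E[\delta_w]=\1_{\{v=w\}},\qquad |\delta_w|=1/\eta .
\end{equation}

\section{Learning parity XOR threshold}\label{sec:main}

We first prove the two lower bounds and then give the hybrid protocol. The bound for the curator rests on the following claim.

\begin{claim}\label{cl:guess}
Let $V$ be uniform in $\bit^N$, and let $W$ be a random variable whose conditional distributions given any two values of $V$ are within a factor $e^\lambda$ of each other. Let $J\in[N]$ be uniform and independent of $(V,W)$. If $V_J$ can be guessed from $(J,V_{<J},W)$ with probability at least $\frac12+\gamma$, where $\gamma>0$, then $\lambda\ge2\gamma^2N$.
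\end{claim}

\begin{proof}
The distribution of $W$ given $V$ is at most $e^\lambda$ times its marginal, so $I(V;W)\le\lambda$. Let $\frac12+\gamma_j$ be the success probability given $J=j$. The guess would succeed with probability $\frac12$ if $V_j$ were independent of $(V_{<j},W)$, so Pinsker's inequality gives $I(V_j;V_{<j},W)\ge2\gamma_j^2$. By the chain rule, the independence of the bits of $V$, and convexity,
\[
I(V;W)=\sum_j I(V_j;V_{<j},W)\ge2\sum_j\gamma_j^2\ge2\gamma^2N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:curator}
An $\eps$-private $(\frac14,\frac14)$-PAC learner for $\PT_{b,c}$ in the curator model needs $m\ge b/(128\eps)$ samples.
\end{lemma}

\begin{proof}
Choose $t\in\bit^b$ uniformly. For $j\in[b]$, let $y^{j}=t_1\cdots t_{j-1}01\cdots1\in\bit^b$. This point depends only on $t_{<j}$, and $y^{j}\ge t$ exactly when $t_j=0$. Run the learner with target $f^{0,t}$ and the distribution of $(0,y^{J})$ for uniform $J$, and let $h$ be its output. On a fresh index $J$, the guess $1-h(0,y^{J})$ equals $t_J$ with probability at least $\frac34\cdot\frac34=\frac12+\frac1{16}$. By group privacy, Claim~\ref{cl:guess} applies with $V=t$, $W=h$, and $\lambda=\eps m$.
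\end{proof}

We turn to the local model. Let $\DDD_k$ be the distribution of $(x,\ip{k,x})$ for uniform $x\in\bit^c$.

\begin{claim}\label{cl:parity}
Consider an $\eps$-private local protocol with $n$ agents, inputs in $\bit^c\times\bit$, and any number of rounds. Let $(G_k)_{k\in\bit^c}$ be sets of outputs such that each output lies in at most half of them. Suppose that for every $k$, on i.i.d.\ inputs from $\DDD_k$, the output lies in $G_k$ with probability at least $\frac34$. Then
\[
n\ge\frac{2^c}{8e^\eps(e^\eps-1)^2}.
\]
In particular, $n>2^c$ when $\eps=\frac14$.
\end{claim}

\begin{proof}
Let $U$ be uniform on $\bit^c\times\bit$, and let $\chi_k(x,\sigma)=(-1)^{\ip{k,x}\oplus\sigma}$. Under $U$ the functions $\chi_k$ are orthonormal with mean zero, and $\DDD_k$ has density $1+\chi_k$. Let $Q$ and $P_k$ be the distributions of the transcript on i.i.d.\ inputs from $U$ and from $\DDD_k$. Since $U$ has full support, transcripts with $Q(\tau)=0$ never occur. For any other $\tau$, put
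\[
g_i(z)=\frac{p_i(\tau,z)}{\E_U[p_i(\tau,\cdot)]}\in[e^{-\eps},e^\eps],
\qquad a_{ik}(\tau)=\E_U[g_i\chi_k].
\]
Then $1+a_{ik}=\E_{\DDD_k}[g_i]\ge e^{-\eps}$. By~\eqref{eq:product} and Bessel's inequality, respectively,
\[
P_k(\tau)=Q(\tau)\prod_i\bigl(1+a_{ik}(\tau)\bigr),
\qquad
\sum_k a_{ik}(\tau)^2\le\E_U[(g_i-1)^2]\le(e^\eps-1)^2 .
\]
Moreover, $Q(\tau)(1+a_{ik}(\tau))$ is the probability of $\tau$ when only agent $i$ switches from $U$ to $\DDD_k$. These probabilities sum to one, so $\E_Q[a_{ik}]=0$. Using $-\ln(1+a)\le\frac1{1+a}-1=-a+\frac{a^2}{1+a}$, we obtain
\[
\sum_k\KL(Q\|P_k)=\sum_{i,k}\E_Q[-\ln(1+a_{ik})]
\le e^\eps\sum_{i,k}\E_Q[a_{ik}^2]\le ne^\eps(e^\eps-1)^2 .
\]
On the other hand, the average over $k$ of $P_k(G_k)-Q(G_k)$ is at least $\frac34-\frac12$. By Pinsker's inequality and convexity, the left-hand side is at least $2^c/8$. Finally, $8e^{1/4}(e^{1/4}-1)^2<0.83$.
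\end{proof}

\begin{lemma}\label{lem:local}
For $c\ge3$, an $\eps$-private $(\frac14,\frac14)$-PAC learner for $\PT_{b,c}$ in the local model needs at least $2^c/(8e^\eps(e^\eps-1)^2)$ agents, regardless of the number of rounds.
\end{lemma}

\begin{proof}
Take $x$ uniform, $y=0$, and $t=1$, so that the labels are $\ip{k,x}$. Let $G_k$ consist of the hypotheses whose error for this target is at most $\frac14$. If $h\in G_k$, then the $k$th Fourier coefficient of $(-1)^{h(\cdot,0)}$ is at least $\frac12$. By Parseval's identity, this happens for at most $4\le2^{c-1}$ values of $k$. Apply Claim~\ref{cl:parity}.
\end{proof}

We now present the hybrid learner.

\begin{lemma}\label{lem:hybrid}
For $\alpha,\beta,\eps\in(0,1]$, there is a non-interactive, proper, $\eps$-private $(\alpha,\beta)$-PAC learner for $\PT_{b,c}$ in the $(m,n)$-hybrid model with
\[
m=O\Bigl(\frac{c+\log(1/(\alpha\beta))}{\alpha^2\eps}\Bigr),
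\qquad
n=O\Bigl(\frac{b^2(b+\log(1/\beta))}{\alpha^2\eps^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\gamma=1/\lceil10/\alpha\rceil$. For a random record $(x,y,\sigma)$, write
\[
\error(k,t)=\Pr[f^{k,t}(x,y)\ne\sigma],\qquad F(t)=\Pr[y<t].
\]
Let $\error_S$ and $F_S$ be the corresponding frequencies in the curator's sample $S$. The protocol is as follows.
\begin{itemize}
\item \textbf{The curator} sends a pair $(k,p)\in\bit^c\times\{0,\gamma,2\gamma,\dots,1\}$, chosen by the exponential mechanism with loss
\[
L(k,p)=\min_t\bigl\{\error_S(k,t)+|F_S(t)-p|\bigr\}.
\]
\item \textbf{Each agent} picks $\ell\in[b]$ uniformly and sends $\ell$ and $R(y_1\cdots y_\ell)$.
\item \textbf{The referee} lets $q(t)$ be the average over the agents of $b\,t_\ell\,\delta_{t_1\cdots t_{\ell-1}0}$. It outputs $f^{k,\hat t}$, where $\hat t$ minimizes $|q(\hat t)-p|$.
\end{itemize}
Replacing a record changes $L$ by at most $\Delta=2/m$, and $R$ is $\eps$-private. Thus the protocol is $\eps$-private.

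For the stated $m$ and $n$, each of the following events fails with probability at most $\beta/3$.
\begin{enumerate}
\item \emph{The curator's pair satisfies $L(k,p)\le2\gamma$.} The true concept $f^{k^*,t^*}$ makes no errors, so pairing $k^*$ with a grid point nearest to $F_S(t^*)$ gives loss at most $\gamma$. By Fact~\ref{fact:em}, the failure probability is at most $2^c(1+1/\gamma)e^{-\eps\gamma m/4}$.

\item \emph{Everywhere, $|\error_S-\error|\le\gamma$ and $|F_S-F|\le\gamma$.} Thresholds split $2m$ points in at most $2m+1$ ways. So the Vapnik--Chervonenkis inequality applies with $K=(2^c+1)(2m+1)$.

\item \emph{Everywhere, $|q-F|\le\gamma$.} Looking at the first bit where $y$ and $t$ differ shows that
\[
\1_{\{y<t\}}=\sum_{\ell=1}^b t_\ell\,\1_{\{y_1\cdots y_\ell=t_1\cdots t_{\ell-1}0\}} .
\]
By~\eqref{eq:decode}, $q(t)$ is therefore an average of $n$ i.i.d.\ variables in $[-b/\eta,b/\eta]$ with mean $F(t)$. Hoeffding's inequality and a union bound over $t$ bound the failure probability by $2^{b+1}e^{-n\gamma^2\eta^2/(2b^2)}$.
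\end{enumerate}
Assume that all three events hold, and let $t$ attain the minimum in $L(k,p)$. The first two events give $\error(k,t)+|F(t)-p|\le4\gamma$. The third event and the choice of $\hat t$ give $|F(\hat t)-p|\le|F(t)-p|+2\gamma$. Since $f^{k,\hat t}$ and $f^{k,t}$ disagree with probability $|F(\hat t)-F(t)|$,
\[
\error(k,\hat t)\le\error(k,t)+|F(\hat t)-F(t)|
\le\error(k,t)+2|F(t)-p|+2\gamma\le10\gamma\le\alpha.\qedhere
\]
\end{proof}

Setting $\alpha=\beta=\eps=\frac14$ in Lemmas~\ref{lem:curator}, \ref{lem:local}, and~\ref{lem:hybrid} proves the main theorem.

\begin{theorem}\label{thm:main}
Let $c\in\mathbb N$ and $b=c^2$. The following hold for $\frac14$-differentially private $(\frac14,\frac14)$-PAC learning of $\PT_{b,c}$.
\begin{enumerate}
\item The $(m,n)$-hybrid model has a non-interactive proper learner with $m=O(c)$ and $n=O(c^6)$.
\item For $c\ge3$, every learner in the local model has more than $2^c$ agents, whatever its number of rounds.
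\item Every learner in the curator model uses at least $c^2/32=\Omega(m^2)$ samples.
\end{enumerate}
\end{theorem}

This implies~\cite[Theorem~3.4]{BKNSS}. That theorem allows $n=O(c^6\log c)$ and asserts that a local learner with $o(2^{(n/\log n)^{1/6}})$ agents needs $2^{\Omega((n/\log n)^{1/6})}$ rounds. For large $c$ we may take $n=\lfloor c^6\log c\rfloor$ in the first item by ignoring the extra agents. Then $(n/\log n)^{1/6}\le c$, so by the second item no number of rounds suffices for such a learner.

\section{The 1-out-of-$2^d$-parity task}\label{sec:one}

In this section and the next, $\eps=\frac14$, and solving a task means succeeding with probability at least $\frac34$ on every instance.

\begin{definition}[\cite{BKNSS}]
An instance consists of strings $r_j\in\bit^c$ for $j\in\bit^d$, and shares $s_1,\dots,s_{m+1}\in\bit^d$ with XOR $s$. Independently, each record is with equal probability a \emph{parity record} $(x,(\ip{x,r_j})_j)$ for uniform $x\in\bit^c$, or a \emph{share record} $(t,s_t)$ for uniform $t\in[m+1]$. The goal is to output $r_s$.
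\end{definition}

The protocols for both tasks consist of two steps.

\begin{lemma}\label{lem:steps}
Each of the following can be done $\eps$-privately, with one message from each party involved and failure probability at most $\frac18$.
\begin{enumerate}
\item A curator finds $r\in\bit^c$ from $m=O(c)$ i.i.d.\ records, each of which supplies a draw from $\DDD_r$ with probability at least $\frac12$ and nothing otherwise.
\item The referee finds $s_1,\dots,s_{m+1}\in\bit^d$ from $n=O(m^2(d+\log m))$ agents with i.i.d.\ records, each of which supplies $(t,s_t)$ for uniform $t$ with probability at least $\frac12$ and nothing otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first step, use the exponential mechanism, with $L(k)$ the number of draws that contradict $k$. We have $L(r)=0$, while each record independently contradicts a given $k\ne r$ with probability at least $\frac14$. So the failure probability is at most
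\[
\sum_{k\ne r}\E\bigl[e^{-\eps L(k)/2}\bigr]\le2^c\Bigl(1-\frac{1-e^{-\eps/2}}4\Bigr)^m .
\]
For the second step, each agent applies $R$ to a fixed-length encoding of its pair or of a dummy value. By~\eqref{eq:decode} and Hoeffding's inequality, with probability at least $\frac78$ the referee estimates the probabilities of all $(m+1)2^d$ pairs to within $1/(5(m+1))$. True pairs have probability at least $1/(2(m+1))$, and all others have probability zero.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose an $\eps$-private protocol for the task first lets the referee converse with the curator, and then has one simultaneous exchange of query and answer with the agents. Then $\eps(m+n)\ge c2^d/8$.
\end{lemma}

\begin{proof}
Choose the instance uniformly, and fix the referee's coins so that the success probability remains at least $\frac34$. Call the type of every record, together with its $x$ or $t$, the \emph{frame}. The frame determines the least index $\ell$ of a share that the curator does not hold.

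Let $V=(r_j)_j$. Let $W$ consist of the frame, the shares other than $s_\ell$, the conversation with the curator, and the answers of the agents holding parity records. The first two components are independent of $V$. Given them, group privacy bounds the effect of $V$ on the rest by a factor $e^{\eps(m+n)}$.

The share $s_\ell$ is not used in producing $(V,W)$, so $s$ is uniform and independent of $(V,W)$. From $W$ and $s$ we can recover $s_\ell$, simulate the remaining agents, and obtain the referee's output. Thus, for uniform $a\in[c]$, we guess the $a$th bit of $r_s$ with probability at least $\frac34$. Apply Claim~\ref{cl:guess} with $J=(s,a)$, $N=c2^d$, and $\gamma=\frac14$.
\end{proof}

\begin{theorem}
For all large $c$, there are $d=\Theta(\log c)$, $m=\Theta(c)$, and $n=\Theta(c^2\log c)$ for which the following hold for the 1-out-of-$2^d$-parity task.
\begin{enumerate}
\item An $\eps$-private $(m,n)$-hybrid protocol solves it with one message from each agent, followed by one exchange with the curator.
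\item No $\eps$-private $(m,n)$-hybrid protocol with the order of Lemma~\ref{lem:one} solves it.
\item No $\eps$-private local protocol with at most $2^c$ agents solves it, in any number of rounds.
\item No curator with $m$ records solves it alone, even without privacy.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $d=\lceil3\log_2c\rceil$. By Lemma~\ref{lem:steps}, the referee can find $s$ and send it to the curator, who then finds $r_s$. Lemma~\ref{lem:one} gives the second item. For the third, an agent holding a draw from $\DDD_k$ can generate a record of the instance with all $r_j=k$ and all shares zero. Apply Claim~\ref{cl:parity} with $G_k=\{k\}$. For the fourth, take uniform shares and $r_j=(j_1,0,\dots,0)$. The curator misses a share, so its input is independent of $s$ and it succeeds with probability at most $\frac12$.
\end{proof}

\section{The parity-chooses-secret task}\label{sec:secret}

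\begin{definition}[\cite{BKNSS}]
An instance consists of $r\in\bit^c$ and, for every $j\in\bit^c$, bits $s_{j,1},\dots,s_{j,m+1}$ with XOR $s_j$. Each record is $(x,\ip{x,r},t,(s_{j,t})_j)$, for fresh uniform $x\in\bit^c$ and $t\in[m+1]$. The goal is to output $s_r$.
\end{definition}

\begin{lemma}\label{lem:secret}
Suppose an $\eps$-private protocol for the task first has one simultaneous exchange of query and answer with the agents, and then lets the referee converse with the curator. Then $2\eps n\ge2^c/8$.
\end{lemma}

\begin{proof}
Choose the instance uniformly and fix the referee's coins as before. The frame now consists of the pairs $(x,t)$ of all records, and $\ell$ is again the least share index that the curator misses.

Let $V=(s_j)_j$. Let $W$ consist of the frame, all $s_{j,t}$ with $t\ne\ell$, and two independently generated answers of each agent, one for each possible value of its bit $\ip{x,r}$. The first two components are independent of $V$. Given them, $V$ affects the probability of the $2n$ answers by a factor of at most $e^{2\eps n}$.

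The string $r$ is independent of $(V,W)$. From $W$ and $r$ we can select the correct answer of each agent, rebuild the curator's input, and finish the protocol. Apply Claim~\ref{cl:guess} with $J=r$, $N=2^c$, and $\gamma=\frac14$.
\end{proof}

\begin{theorem}
For all large $c$, there are $m=\Theta(c)$ and $n=\Theta(c^2\log c)$ for which the following hold for the parity-chooses-secret task.
\begin{enumerate}
\item An $\eps$-private $(m,n)$-hybrid protocol solves it with one message from the curator, followed by one simultaneous exchange with the agents.
\item No $\eps$-private $(m,n)$-hybrid protocol with the order of Lemma~\ref{lem:secret} solves it.
\item No $\eps$-private local protocol with at most $2^c$ agents solves it, in any number of rounds.
\item No curator with $m$ records solves it alone, even without privacy.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:steps}, the curator can find $r$, after which the referee announces $r$ and collects the shares $s_{r,t}$. Lemma~\ref{lem:secret} gives the second item. For the third, an agent holding a draw from $\DDD_k$ can generate a record of the instance with $r=k$, $s_{j,1}=j_1$, and all other shares zero. Apply Claim~\ref{cl:parity} with $G_k=\{k_1\}$. For the fourth, when the shares are uniform, the bit $s_r$ is uniform and independent of the curator's input.
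\end{proof}

\begin{thebibliography}{99}\small

\bibitem{blender} B.~Avent, A.~Korolova, D.~Zeber, T.~Hovden, and B.~Livshits. BLENDER: Enabling local search with a hybrid differential privacy model. In \emph{USENIX Security}, 2017.

\bibitem{BNST17} R.~Bassily, K.~Nissim, U.~Stemmer, and A.~Thakurta. Practical locally private heavy hitters. In \emph{NIPS}, 2017.

\bibitem{BKNSS} A.~Beimel, A.~Korolova, K.~Nissim, O.~Sheffet, and U.~Stemmer. The power of synergy in differential privacy: Combining a small curator with local randomizers. arXiv:1912.08951, 2019.

\bibitem{BNS13} A.~Beimel, K.~Nissim, and U.~Stemmer. Characterizing the sample complexity of private learners. In \emph{ITCS}, 2013.

\bibitem{BFJKMR94} A.~Blum, M.~Furst, J.~Jackson, M.~Kearns, Y.~Mansour, and S.~Rudich. Weakly learning DNF and characterizing statistical query learning using Fourier analysis. In \emph{STOC}, 1994.

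\bibitem{BGMNW16} M.~Braverman, A.~Garg, T.~Ma, H.~L. Nguyen, and D.~P. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. In \emph{STOC}, 2016.

\bibitem{CKS19} G.~Cormode, T.~Kulkarni, and D.~Srivastava. Answering range queries under local differential privacy. \emph{PVLDB}, 2019. arXiv:1812.10942.

\bibitem{DR19} J.~Duchi and R.~Rogers. Lower bounds for locally private estimation via communication complexity. In \emph{COLT}, 2019. arXiv:1902.00582.

\bibitem{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem{FX14} V.~Feldman and D.~Xiao. Sample complexity bounds on differentially private learning via communication complexity. In \emph{COLT}, 2014. arXiv:1402.6278.

\bibitem{JMNR19} M.~Joseph, J.~Mao, S.~Neel, and A.~Roth. The role of interactivity in local differential privacy. In \emph{FOCS}, 2019. arXiv:1904.03564.

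\bibitem{JMR19} M.~Joseph, J.~Mao, and A.~Roth. Exponential separations in local differential privacy. arXiv:1907.00813, 2019.

\bibitem{KLNRS11} S.~P. Kasiviswanathan, H.~K. Lee, K.~Nissim, S.~Raskhodnikova, and A.~Smith. What can we learn privately? \emph{SIAM J. Comput.}, 40(3), 2011.

\bibitem{MMPRTV10} A.~McGregor, I.~Mironov, T.~Pitassi, O.~Reingold, K.~Talwar, and S.~Vadhan. The limits of two-party differential privacy. In \emph{FOCS}, 2010.

\bibitem{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem{MNSW98} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 57(1), 1998.

\bibitem{Ullman18} J.~Ullman. Tight lower bounds for locally differentially private selection. arXiv:1802.02638, 2018.

\bibitem{VC71} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16(2), 1971.

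\end{thebibliography}
\end{document}
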